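\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,enumerate,hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\weak}[1]{\norm{#1}_{L^{n+1,\infty}}}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Optimal growth of singular extensions]{Optimal growth of controlled singular extensions of critical trace Sobolev maps}
\author{Claude}
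\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n\ge2$, a compact Riemannian manifold $M$ with finite fundamental group and a map $u\in W^{n/(n+1),n+1}(\Sp^n;M)$ of Gagliardo energy $E$, we construct an extension $U:\B^{n+1}\to M$ with a single singular point such that, for every $\lambda>0$,
\[
\lambda^{n+1}\bigl\lvert\{x\in\B^{n+1}:\abs{DU(x)}>\lambda\}\bigr\rvert\le C\bigl(E+E^{1+1/n}\ln^\beta(2+E)\bigr).
\]
The exponent $1+1/n$ cannot be lowered for any target such that one of $\pi_1(M),\dots,\pi_{n-1}(M)$ is infinite. If several singular points are allowed, the estimate is linear for all other targets, and the logarithm can be removed for all compact locally symmetric spaces. When $n\ge6$, it cannot be removed for some simply connected targets. We also characterize the compact targets for which one singular point suffices.
\end{abstract}

\maketitle

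\section{Introduction}

\subsection{Controlled singular extension}
Let $n\ge1$ and let $M\subset\R^\nu$ be a compact connected smooth manifold without boundary. The traces of the maps in $W^{1,n+1}(\B^{n+1};M)$ belong to the space $W^{n/(n+1),n+1}(\Sp^n;M)$ of maps $u:\Sp^n\to M$ such that
\[
E(u)=\int_{\Sp^n}\int_{\Sp^n}\frac{\abs{u(y)-u(z)}^{n+1}}{\abs{y-z}^{2n}}\dif y\dif z<\infty .
\]
When $\pi_n(M)$ is not trivial, some maps of finite energy are not such traces \cite{BD}. Point singularities remove this obstruction, and they are compatible with the Marcinkiewicz quasinorm
\[
\weak{DU}^{n+1}=\sup_{\lambda>0}\lambda^{n+1}\bigl\lvert\{x\in\B^{n+1}:\abs{DU(x)}>\lambda\}\bigr\rvert .
\]
We call \emph{extension} of $u$ any $U\in W^{1,1}(\B^{n+1};M)$ whose trace is $u$, and we study the best control function
\[
\gamma_{n,M}(t)=\sup_{E(u)\le t}\ \inf\bigl\{\weak{DU}^{n+1}:U\text{ is an extension of }u\bigr\}.
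\]

The problem originates with Petrache and Rivi\`ere \cite{PR}, who treated maps in $W^{1,n}(\Sp^n;\Sp^n)$ for $n\le3$. Petrache and Van Schaftingen \cite{PVS} proved that $\gamma_{n,M}(t)\le C\exp(Ce^{Ct})$ for all $n$ and $M$. Bulanyi and Van Schaftingen \cite{BVS} improved this to $\gamma_{n,M}(t)\le Cte^{Ct}$ (see \cite{Di} for noncompact targets). In both constructions the number of singular points depends on $u$. Linear estimates in the spaces $W^{1,p}$ are known under assumptions on the first homotopy groups of $M$ \cite{HL,VS24}, and they fail when one of these groups is infinite \cite{Be,MVS}.

\subsection{Optimal growth}
We say that $U$ has \emph{one singular point} if there is $a\in\B^{n+1}$ such that $U$ is locally Lipschitz in $\B^{n+1}\setminus\{a\}$ and $DU\in L^{n+1}$ outside every neighborhood of $a$. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $n\ge2$ and assume that $\pi_1(M)$ is finite. There exist $\beta=\beta(n)$ and $C=C(n,M)$ such that every $u\in W^{n/(n+1),n+1}(\Sp^n;M)$ has an extension $U$ with one singular point and
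\[
\weak{DU}^{n+1}\le C\Bigl(E(u)+E(u)^{1+\frac1n}\ln^\beta\bigl(2+E(u)\bigr)\Bigr).
\]
\end{theorem}

The exponent is optimal for each individual target, except for those that admit a linear estimate.

\begin{theorem}\label{thmDichotomy}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item If $\pi_k(M)$ is finite for $1\le k\le n-1$, then $\gamma_{n,M}(t)\le Ct$.
\item Otherwise, there is $c>0$ such that $\gamma_{n,M}(t)\ge ct^{1+1/n}$ for large $t$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thmDichotomy} adapts to the Marcinkiewicz space the construction of \cite{VS24} and the obstruction of \cite{Be}. It is then natural to ask whether the logarithm in theorem~\ref{thmMain} is needed. The answer depends on the target, and involves the \emph{scalable} manifolds of Berdnikov and Manin \cite{BM} (see \S\ref{secNoLog}).

\begin{theorem}\label{thmScalable}
Let $n\ge2$. Assume that the universal covering of $M$ is a Riemannian product $M_0\times M_1$, where $M_0$ has nonpositive sectional curvature and $M_1$ is compact and scalable; either factor may be a point. Then $\gamma_{n,M}(t)\le C(t+t^{1+1/n})$.
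\end{theorem}

This covers every compact locally symmetric space. For instance, $\gamma_{n,\Sp^\ell}(t)$ is at most linear if $\ell\ge n$, and is of the exact order $t^{1+1/n}$ at infinity if $1\le\ell<n$. For $n\ge2$, the Gagliardo--Nirenberg and Sobolev inequalities give
\begin{equation}\label{eqGN}
E(u)\le C\min\bigl(\norm{Du}_{L^n}^n,\norm{Du}_{L^n}^{n+1}\bigr),
\end{equation}
so that, in the setting of \cite{PR}, these targets satisfy the estimate $\weak{DU}\le C\norm{Du}_{L^n}$.

\begin{theorem}\label{thmLog}
For every $n\ge6$, there exist a simply connected compact manifold $M$ and $c>0$ such that $\gamma_{n,M}(t)\ge ct^{1+1/n}(\ln t)^{1/(8n)}$ for large $t$.
\end{theorem}

Finally, we determine all the targets for which one singular point is enough.

\begin{theorem}\label{thmOne}
Let $n\ge2$. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a nondecreasing $\gamma:[0,\infty)\to[0,\infty)$ such that every map $u\in W^{n/(n+1),n+1}(\Sp^n;M)$ has an extension $U$ with one singular point and $\weak{DU}^{n+1}\le\gamma(E(u))$;
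\item every orbit of the action of $\pi_1(M)$ on $\pi_n(M)$ is finite.
\end{enumerate}
\end{theorem}

We do not determine the best value of $\beta$, nor the growth of $\gamma_{n,M}$ for a general target with infinite fundamental group.

As in \cite{PVS,BVS}, we start from an extension by averaging, which can be projected on $M$ outside a bad set (\S\ref{secBad}). The exponentials in these works come from enclosing the bad set in balls or cubes of large hyperbolic size. We keep instead dyadic cells of unit hyperbolic size, as in \cite{VS24}, and we let the Lipschitz constants grow. The cells above the bad set form trees, and the map on top of a cell has to reproduce all the cells below it. The main point is to fit $m$ such pieces into a $k$-dimensional cube with a Lipschitz constant close to $m^{1/k}$, and to do so coherently along the tree (\S\ref{secTrees}). For $k<n$, a generic choice of the grid makes the trees short. For $k=n$ they can be arbitrarily tall, and we rebalance them by using the simple connectedness of the universal covering. Theorems~\ref{thmMain} and~\ref{thmOne} are proved in \S\ref{secMain} and \S\ref{secOne}, the other upper bounds in \S\ref{secNoLog}, and the lower bounds in \S\ref{secLower}. The proof of theorem~\ref{thmLog} builds on the work of Berdnikov, Guth and Manin \cite{BGM}.

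Throughout, $I=[0,1]$, the positive constants $C$ and $c$ depend only on $n$ and $M$, and $C(L)$ may also depend on $L$.

\section{Good and bad faces}\label{secBad}

\subsection{Extension by convolution}
We fix a M\"obius transformation $T$ from $\R^{n+1}_+$ onto $\B^{n+1}$ and we work on the half-space, so that $u$ is defined on $\R^n$. Since $E(u)$ and $\int\abs{DU}^{n+1}$ are conformally invariant, only the weak-type estimates will have to be transferred to the ball.

Let $\phi\in C_c^\infty(\B^n)$ be even and nonnegative with $\int\phi=1$, and let $\phi_t=t^{-n}\phi(\cdot/t)$. The functions
\[
v(y,t)=\phi_t*u(y),\qquad \omega(y,t)=\fint_{\B_t(y)}\fint_{\B_t(y)}\abs{u(z)-u(z')}\dif z\dif z'
\]
satisfy $\dist(v,M)+t\abs{Dv}\le C\omega$. We fix a small $\varepsilon>0$, depending only on $n$ and $M$, and we define the \emph{bad set} $B=\{\omega\ge\varepsilon\}$. Outside $B$, the nearest point projection $V$ of $v$ on $M$ is smooth and $t\abs{DV}\le C\omega\le C\varepsilon$, with $C$ independent of $\varepsilon$. The next lemma follows \cite{VS20}.

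\begin{lemma}[Covering of the bad set]\label{lemBad}
We have $\int_{\R^{n+1}_+\setminus B}\abs{DV}^{n+1}\le CE(u)$. The set $B$ is compact and is covered by $N\le CE(u)$ hyperbolic balls of radius $1$.
\end{lemma}

\begin{proof}
By Jensen's inequality and Fubini's theorem, $\iint\omega^{n+1}t^{-n-1}\dif y\dif t\le CE(u)$, which gives the first assertion. If $(y,t)\in B$, then $\omega\ge3^{-2n}\varepsilon$ on $\B_t(y)\times[2t,3t]$. These sets all have the same hyperbolic measure, and they have bounded overlap when $(y,t)$ runs over a $1$-separated subset of $B$. Such a subset has thus at most $CE(u)$ points, and we take a maximal one. The set $B$ is closed since $\omega$ is continuous.
\end{proof}

If $B$ is empty, then $U=V$ satisfies all our upper bounds, so we assume that $B\ne\emptyset$. Our extensions will coincide with $V$ outside a compact subset of $\R^{n+1}_+$, and will therefore have the trace $u$. After composing $T$ with a dilation, we can assume that $B\subset\B_{1/(20n)}(0)\times(0,\frac14]$.

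\subsection{Choice of a grid}
Given $\xi\in I^n$, a \emph{face of generation} $j\ge0$ is a closed face $F$, of any dimension $k\in\{0,\dots,n\}$, of one of the cubes $\xi+2^{-j}(I^n+z)$ with $z\in\Z^n$. The generation is part of the data, and we write $\ell_F=2^{-j}$. The \emph{lid}, the \emph{prism} and the \emph{shadow} of $F$ are respectively
\[
F\times\{\ell_F\},\qquad W_F=F\times[\ell_F/2,\ell_F],\qquad F\times(0,\ell_F].
\]
The \emph{children} of $F$ are the $2^k$ faces of dimension $k$ and generation $j+1$ that it contains. Its \emph{facets} are the faces of dimension $k-1$ and generation $j$ that it contains. In any tree, $F'\preceq F$ means that $F'$ is $F$ or a descendant of $F$.

A face is \emph{bad} if its shadow meets $B$, and \emph{good} otherwise. Children and facets of good faces are good. The set $\cS_k$ of bad faces of dimension $k$ is a finite forest. The union $Z$ of the shadows of the good faces does not meet $B$. It contains a strip $\R^n\times(0,t_0]$ and deforms vertically into it, so it is contractible.

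We call $\xi$ \emph{admissible} if $\B_{1/(20n)}(0)$ lies inside one cube $Q_0$ of generation $0$; this fails on a set of measure at most $1/10$. In this case $\cS_n$ is a tree with root $Q_0$, and the facets of $Q_0$ are good.

A face $F$ of dimension $k$ and generation $j$ lies in $n-k$ hyperplanes of the grid. If these first appear in the generations $j_1,\dots,j_{n-k}\in\{0,\dots,j\}$, we set $a(F)=\sum_i(j-j_i)$. We denote by $\partial^*F$ the set of bad facets of $F$ and of its children. Each face belongs to a bounded number of sets $\partial^*F$, and
\begin{equation}\label{eqAge}
a(F')=a(F)+n-k\ \text{ for each child $F'$},\qquad a(G)\ge a(F)\ \text{ for each }G\in\partial^*F .
\end{equation}

\begin{lemma}[Generic grids]\label{lemGrid}
There exist an admissible $\xi$ and $1\le H\le C\ln(2N)$ such that $\cS=\cS_0\cup\dots\cup\cS_{n-1}$ satisfies
\[
\#\cS\le CN,\qquad a(F)+1\le H\ \text{ for each }F\in\cS,\qquad \sum_{F\in\cS}2^{a(F)}\le CNH^{n+1}.
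\]
\end{lemma}

\begin{proof}
Let $(y,t)$ be the center of one of the $N$ balls. If the shadow of $F$ meets this ball, then $\ell_F\ge t/C$ and $F$ meets $\B_{Ct}(y)$. We fix $k\le n-1$, the directions of $F$, and the generations $j,j_1,\dots,j_{n-k}$, which determine $a=a(F)$. Modulo $\Z^n$, there are at most $2^{jk}\prod_i2^{j_i}=2^{jn-a}$ such faces. The average over $\xi$ of the number of those that meet $\B_{Ct}(y)$ is thus at most
\[
C2^{jn-a}\,2^{-jk}t^{n-k}=C2^{-a}(2^jt)^{n-k}.
\]
For given $j$ and $a$, there are at most $(1+a)^{n-1}$ choices of $j_1,\dots,j_{n-k}$. Summing over the $j$ with $2^jt\le C$, over $a$ and over the balls, we get
\[
\int_{I^n}\sum_{F\in\cS}\frac{2^{a(F)}}{(1+a(F))^{n+1}}\dif\xi\le CN .
\]
For some admissible $\xi$ the integrand is at most $CN$, and the three estimates follow.
\end{proof}

A cube $Q\in\cS_n$ is \emph{regular} if $W_Q\cap B=\emptyset$ and $\partial^*Q=\emptyset$. A unit hyperbolic ball meets a bounded number of prisms, so
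\begin{equation}\label{eqIrregular}
\#\{Q\in\cS_n:Q\text{ is not regular}\}\le C(N+\#\cS_{n-1}).
\end{equation}
The prism of a leaf of $\cS_n$ meets $B$. Hence the same bound holds for the number of leaves, and therefore for the number of cubes with at least two bad children.

\section{Trees of Lipschitz maps}\label{secTrees}

\subsection{Lipschitz homotopies}
We measure Lipschitz constants through lengths of curves, so that they can be computed piece by piece. For $f,g:I^k\to M$, we write $f\sim_Lg$ if there is an $L$-Lipschitz homotopy $I^k\times I\to M$ between $f$ and $g$ that is stationary on $\partial I^k$. We shall use the following elementary facts.
\begin{enumerate}[(H1)]
\item Concatenating $j$ homotopies multiplies the constant by at most $j$.
\item If $h:I^k\to I^k$ is the identity on $\partial I^k$, then $f\circ h\sim_Lf$ with $L=C\Lip f\Lip h$, by linear interpolation.
\item A continuous map between compact polyhedra that is Lipschitz on a subpolyhedron can be made Lipschitz without being changed there. In particular, for a fixed polyhedral pair $(X,A)$, there is a Lipschitz retraction of $X\times I$ on $X\times\{0\}\cup A\times I$, so that homotopies extend with the loss of a constant factor.
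\item The $L$-Lipschitz maps $\partial I^k\to M$ lie in finitely many free homotopy classes, and those that extend continuously to $I^k$ have a $C(L)$-Lipschitz extension. Indeed, by the Arzel\`a--Ascoli theorem, each of them is joined by short geodesics to a member of a finite family.
\end{enumerate}

We fix a point $*\in M$. For $\alpha\in\pi_k(M,*)$, let $\norm\alpha$ be the least Lipschitz constant of a representative $(I^k,\partial I^k)\to(M,*)$. Given $f:I^k\to M$, we can insert such a representative along a shortest path from $f(0)$ to $*$. This gives a map $f+\alpha$ with the same boundary values and
\begin{equation}\label{eqBubble}
\Lip(f+\alpha)\le C(1+\Lip f+\norm\alpha).
\end{equation}
Every map with these boundary values is homotopic, relative to $\partial I^k$, to some $f+\alpha$.

A \emph{pattern} is a finite family of orientation-preserving smooth embeddings $A_i:I^k\to I^k$ whose images, the \emph{holes}, have disjoint interiors. When $k=1$, they are numbered from left to right. Its \emph{frame} is $I^k\setminus\bigcup_iA_i((0,1)^k)$. We denote by $A_0$ the homothety from $I^k$ onto $[\frac14,\frac34]^k$.

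\begin{lemma}[Change of pattern]\label{lemPattern}
Let $(A_i)_{1\le i\le s}$ and $(A_i')_{1\le i\le s}$ be patterns, the holes of the second being disjoint and contained in $(0,1)^k$. There is a Lipschitz map $h:I^k\to I^k$ that is the identity on $\partial I^k$, satisfies $h\circ A_i'=A_i$, and maps the frame of $(A_i')$ into the frame of $(A_i)$.
\end{lemma}

\begin{proof}
By the disc theorem \cite[chapter 8, \S3]{Hi}, applied to one hole after the other, there is a diffeomorphism $h_1$, compactly supported in $(0,1)^k$, with $h_1\circ A_i'=A_i\circ A_0$. Let $\rho:I^k\to I^k$ be $A_0^{-1}$ on $A_0(I^k)$ and the radial projection on $\partial I^k$ elsewhere. Let $h_2$ be $A_i\circ\rho\circ A_i^{-1}$ on each $A_i(I^k)$ and the identity elsewhere. We take $h=h_2\circ h_1$.
\end{proof}

A \emph{tree of maps} of dimension $k\le n$ is a finite rooted tree in which every node $\tau$ carries a pattern $(A_\sigma)$, indexed by its children $\sigma$, and a Lipschitz map $p_\tau$ from the frame of this pattern to $M$, such that
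\[
p_\tau\circ A_\sigma=p_\sigma\quad\text{on }\partial I^k .
\]
The patterns will always belong to a finite list that depends only on $n$. We write $b_\tau=p_\tau|_{\partial I^k}$ and $\kappa_\tau=\max(1,\Lip p_\tau)$. Given extensions $g_\sigma:I^k\to M$ of the maps $b_\sigma$, let $p_\tau[g]:I^k\to M$ be equal to $p_\tau$ on the frame and to $g_\sigma\circ A_\sigma^{-1}$ on the holes. The family $(g_\tau)$ is a \emph{filling with constants} $(L_\tau)$ if
\[
g_\tau\sim_{L_\tau}p_\tau[g]\quad\text{for every node }\tau .
\]
The relation $\hat g_\tau=p_\tau[\hat g]$ defines, starting from the leaves, the \emph{naive filling} $\hat g$. Its Lipschitz constants can grow exponentially with the height of the tree.

\subsection{Trees of small height}
We avoid this growth by compressing the frames into thin layers, as is done in \cite{BGM} for self-similar maps. To accommodate holes of unequal weights, we use rectangular partitions with slack, as in \cite[\S6]{BOS}.

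\begin{proposition}[Packing a tree]\label{propPacking}
Consider a tree of maps of dimension $k$ and height at most $H$, with $H\ge1$. Let $m_\tau>0$ satisfy $(\Lip p_\tau)^k\le m_\tau$ and $\sum_\sigma m_\sigma\le m_\tau$, where $\sigma$ runs over the children of $\tau$. Then there is a filling with constants $CH^4m_\tau^{1/k}$.
\end{proposition}

\begin{proof}
Let $r\ge1$ bound the number of children of a node and let $\eta=1/(2H)$. We attach a box $R_\tau\subset\R^k$ to every node, starting with $I^k$ at the root. If $\tau$ has the children $\sigma_1,\dots,\sigma_s$, we set
\[
\theta_i=(1-\eta)\frac{m_{\sigma_i}}{m_\tau}+\frac\eta r,\qquad\text{so that }\sum_i\theta_i\le1 .
\]
The sides of $R_{\sigma_i}$ are obtained by multiplying one longest side of $R_\tau$ by $(1-\eta)\theta_i$ and the others by $1-\eta$. We place these boxes inside $R_\tau$ in a row along that side, with $s+1$ equal gaps, and centered in the other directions. Since $\eta/r\le\theta_i\le1$, the ratio of two sides of any box is, by induction, at most $r/\eta$. Moreover, if $\sigma\preceq\tau$, then
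\[
\frac{\abs{R_\sigma}}{\abs{R_\tau}}\ge(1-\eta)^{(k+1)H}\frac{m_\sigma}{m_\tau}\ge2^{-k-1}\frac{m_\sigma}{m_\tau}.
\]
Let $\iota_\tau:I^k\to R_\tau$ be the increasing diagonal affine bijection. The sides of the box $R_{\tau\sigma}=\iota_\tau^{-1}(R_\sigma)$ have ratios at most $(r/\eta)^2$. Hence each of them is at least
\begin{equation}\label{eqSide}
cH^{-2}(m_\sigma/m_\tau)^{1/k}.
\end{equation}

We claim that, for the patterns $A_i'=\iota_\tau^{-1}\circ\iota_{\sigma_i}$ and $A_i=A_{\sigma_i}$, lemma~\ref{lemPattern} holds with a map $h_\tau$ such that $\Lip h_\tau\le CH$. By that lemma, it suffices to treat the case where the $A_i$ are the increasing diagonal affine maps onto the boxes with side $[\frac{2i-1}{2s+1},\frac{2i}{2s+1}]$ in the direction of the row and sides $[\frac13,\frac23]$ in the other directions. There is then a product $\psi$ of increasing piecewise affine homeomorphisms of $I$, with slopes at most $CH$, such that $\psi\circ A_i'=A_i$. We set
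\[
h_\tau(x)=x+\min\Bigl(1,\frac{r+1}\eta\dist(x,\partial I^k)\Bigr)\bigl(\psi(x)-x\bigr).
\]
If some coordinate of $x$ is at distance less than $\eta/(r+1)$ from $0$ or $1$, then in this coordinate both $x$ and $\psi(x)$ lie on the same side of all the holes $A_i(I^k)$, and so does $h_\tau(x)$. Elsewhere $h_\tau=\psi$. The claim follows.

Starting from the leaves, we define $g_\tau=p_\tau[g]\circ h_\tau$. On the box $R_{\tau\sigma}$, minus the boxes of the children of $\sigma$, we have $g_\tau=p_\sigma\circ h_\sigma\circ\iota_\sigma^{-1}\circ\iota_\tau$. By \eqref{eqSide}, $\Lip g_\tau\le CH^3m_\tau^{1/k}$. The same bound holds for $p_\tau[g]$, and we conclude by (H2).
\end{proof}

\subsection{Trees of arbitrary height}
A node $\tau$ is a \emph{neck} if it has exactly one child, if $\Lip p_\tau\le1$, and if the diameter of the image of $p_\tau$ is at most half the injectivity radius of $M$. For a tree of dimension $n$, we set
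\begin{equation}\label{eqMass}
m_\tau=\sum\bigl\{\kappa_\sigma^n:\sigma\preceq\tau\text{ and }\sigma\text{ is not a neck}\bigr\},
\end{equation}
and we denote by $m$ its value at the root. Leaves are not necks, so $m_\tau\ge\kappa_\tau^n\ge1$ for every $\tau$.

\begin{proposition}[Rebalancing a tree]\label{propBalancing}
If $n\ge2$ and $M$ is compact and simply connected, then every tree of maps of dimension $n$ has a filling with constants $C\ln^{10}(2m)\,m_\tau^{1/n}$.
\end{proposition}

\begin{proof}
We use the decomposition into heavy paths of Sleator and Tarjan \cite{ST}. For each node $\tau$ that is not a leaf, we choose a child $\tau^+$ with maximal $m_{\tau^+}$. The other children $\sigma$ are called \emph{light}; they satisfy $m_\sigma\le m_\tau/2$.

Let $S=\partial I^n$, let $S^+=I^{n-1}\times\{0\}$, let $S^-$ be the union of the other facets of $I^n$, and fix $o\in S^-$. The map $\Theta(x,t)=(1-t)x+tA_0(x)$ parametrizes by $S\times I$ the annulus between $S$ and $A_0(S)$. By lemma~\ref{lemPattern} and (H2), we can assume that $A_{\tau^+}=A_0$ and that the light holes are disjoint small cubes in the interior of $\Theta(S^+\times I)$.

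\step{Step 1. Deforming a tree.}
Let $(p_\tau^s)_{s\in I}$ be trees of maps with the same patterns, such that $(x,s)\mapsto p_\tau^s(x)$ is $C\kappa_\tau$-Lipschitz. Assume that $(p^1_\tau)$ has a filling $(g^1_\tau)$ with constants $Km_\tau^{1/n}$, where $K\ge1$. By (H3), $g_\tau^1$ extends to a homotopy $g_\tau^s$ with boundary values $b_\tau^s$. We define a map on part of the boundary of $I^n\times I\times I$, with variables $(x,s,t)$: it is $g_\tau^s$ for $t=0$, it is $p_\tau^s[g^s]$ for $t=1$, it is $b_\tau^s$ for $x\in S$, and it is the given homotopy for $s=1$. Retracting the cube on these faces and restricting to $s=0$, we see that $(g_\tau^0)$ is a filling of $(p_\tau^0)$ with constants $CKm_\tau^{1/n}$. We are thus free to perform a bounded number of such deformations.

\step{Step 2. Reduction to based maps.}
Let $Y_\tau=S$ if $\tau$ is a neck and $Y_\tau=S^-$ otherwise. We deform the tree three times. Each time, we prescribe the homotopy of all the maps $b_\tau$ and of some parts of the frames, and we extend it to the frames by (H3). The Lipschitz constant of the homotopy of $b_\tau$ will be at most $C(1+\Lip b_\tau)$, which is the bound required both for $\tau$ and for its parent.

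First, for every neck $\tau$, we move $p_\tau(\Theta(x,t))$ to $p_\tau(\Theta(o,t))$ along the shortest geodesic. This is consistent on consecutive necks, and we keep fixed the maps $b_\sigma$ that are not concerned. Now $p_\tau\circ\Theta$ depends only on $t$ when $\tau$ is a neck.

Second, as $S^-$ is contractible, there is a Lipschitz homotopy $\chi_s:S\to S$ with $\chi_0=\mathrm{id}$, $\chi_s(S^-)\subset S^-$ and $\chi_1(S^-)=\{o\}$. We use $b_\tau\circ\chi_s$ on $S$ and, when $\tau$ is not a leaf, $p_\tau(\Theta(\chi_s(x),t))$ at the point $\Theta(x,t)$ for $x\in Y_\tau$. Now $p_\tau(\Theta(x,t))=c_\tau(t)$ on $Y_\tau\times I$, for some $C\kappa_\tau$-Lipschitz path $c_\tau$.

Third, let $\eta_\tau$ be a shortest path from $b_\tau(o)$ to $*$. We cut $c_\tau$ into $\lceil\kappa_\tau\rceil$ equal parts, we join the cutting points to $*$ by shortest paths, and we fill the resulting loops by (H4), using that $M$ is simply connected. This gives a $C\kappa_\tau$-Lipschitz homotopy from $c_\tau$ to the constant $*$, which follows $\eta_\tau$ and $\eta_{\tau^+}$ at the endpoints. We apply it on $\Theta(Y_\tau\times I)$. We deform $b_\tau$ along $\eta_\tau$ on the whole of $S$ if $\tau$ is a neck or the child of a neck. Otherwise, we do so on $S^-$ and extend the homotopy to $S$ by (H3).

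We can therefore assume that $b_\tau=*$ on $S^-$ for every $\tau$, that $p_\tau=*$ on $\Theta(S^-\times I)$ when $\tau$ is not a leaf, and that $p_\tau=*$ when $\tau$ is a neck. For a neck we shall take $g_\tau=g_{\tau^+}$, which is homotopic to $p_\tau[g]$ by (H2). We can thus delete the necks, and the tree has then at most $m$ nodes.

\step{Step 3. Turning annuli into cubes.}
If $\tau$ is a leaf, we set $q_\tau=p_\tau$. Otherwise, we set $q_\tau(x',t)=p_\tau(\Theta((x',0),t))$; this map is defined on the frame of a pattern indexed by the light children. Let $a_\tau=b_\tau(\cdot,0)$. Then $q_\tau$ equals $a_\tau$ for $t=0$, equals $a_{\tau^+}$ (or $*$ for a leaf) for $t=1$, and equals $*$ on $\partial I^{n-1}\times I$.

Let $\cdot$ denote concatenation in the last variable. We have $q_\tau[g]\cdot g_{\tau^+}=p_\tau[g]\circ h$, where the fixed map $h:I^n\to I^n$ sends the two halves of the cube onto $\Theta(S^+\times I)$ and $A_0(I^n)$. This map is the identity on $S^+$ and sends $S^-$ into the contractible set $\Theta(S^-\times I)$. It is therefore Lipschitz homotopic to the identity among maps with these two properties. Since $p_\tau=*$ on $\Theta(S^-\times I)$, we get
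\begin{equation}\label{eqUnfold}
q_\tau[g]\cdot g_{\tau^+}\sim_Lp_\tau[g]\qquad\text{with }L=C\Lip p_\tau[g].
\end{equation}

\step{Step 4. An auxiliary tree of small height.}
The nodes are partitioned into maximal heavy paths $\tau_1,\dots,\tau_l$, where $\tau_{i+1}=\tau_i^+$ and $\tau_l$ is a leaf. We agree that $a_{\tau_{l+1}}=*$ and $m_{\tau_{l+1}}=0$. For each path, we call \emph{blocks} the intervals obtained from $\{1,\dots,l\}$ by repeated bisection into nearly equal halves. The blocks of all the paths are the nodes of a new tree of maps. The boundary map of the block $J=\{i,\dots,j\}$ is $a_{\tau_i}$ for $x_n=0$, it is $a_{\tau_{j+1}}$ for $x_n=1$, and it is $*$ elsewhere.
\begin{itemize}
\item If $i<j$, the children of $J$ are its two halves, the holes are the two halves of $I^n$ in the last variable, and $p_J$ is determined by the boundary maps of the children.
\item If $i=j$, the children of $J$ are the largest blocks of the paths that start at the light children of $\tau_i$, and $p_J=q_{\tau_i}$.
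\end{itemize}
The numbers $m_J=m_{\tau_i}-m_{\tau_{j+1}}$ satisfy, after multiplication by a constant, the assumptions of proposition~\ref{propPacking}. A descending chain passes through at most $1+\log_2m$ paths and at most $2+\log_2m$ blocks of each. The height is thus at most $C\ln^2(2m)$, and we obtain a filling $(g_J)$ with constants $C\ln^8(2m)\,m_J^{1/n}$.

\step{Step 5. Back to the original tree.}
Let $\mathcal P_i$ be the partition of $\{i,\dots,l\}$ into maximal blocks; it has at most $C\ln(2m)$ members. We define $g_{\tau_i}$ as the concatenation, with equal durations, of the maps $g_J$ with $J\in\mathcal P_i$. In particular $g_{\tau_1}=g_{\{1,\dots,l\}}$ for every path, so that $p_{\{i\}}[g]=q_{\tau_i}[g]$. For $i=l$ there is nothing more to prove.

Let $i<l$. If we bisect the first member of $\mathcal P_i$ repeatedly, we reach $\{\{i\}\}\cup\mathcal P_{i+1}$ in at most $C\ln(2m)$ steps. At each step, we replace $g_J$ by the homotopic map $p_J[g]$ and we readjust the durations by linear interpolation. This is a homotopy with constant $C\ln^9(2m)\,m_{\tau_i}^{1/n}$. Finally, we replace $g_{\{i\}}$ by $q_{\tau_i}[g]$ and we readjust the durations once more. By (H1),
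\[
g_{\tau_i}\sim_Lq_{\tau_i}[g]\cdot g_{\tau_{i+1}}\qquad\text{with }L=C\ln^{10}(2m)\,m_{\tau_i}^{1/n},
\]
and we conclude by \eqref{eqUnfold}.
\end{proof}

\section{Construction of the singular extension}\label{secMain}

From now on, Lipschitz constants on lids and prisms are computed after identifying these sets affinely with unit cubes.

\begin{proof}[Proof of theorem~\ref{thmMain}]
We take the grid given by lemma~\ref{lemGrid}.

\step{Step 1. Lifting.}
Since $Z$ is contractible, $V|_Z$ lifts to the universal covering $\widetilde M$, which is compact. We let $U$ be this lifting on $Z$. Until step 5, all maps take their values in $\widetilde M$.

\step{Step 2. From fillings to extensions.}
Let $X_k$ be the union of $Z$ and of the prisms of all faces of dimension at most $k$. We extend $U$ to $X_0$ by making it constant on the prisms of the bad vertices. Once $U$ is defined on the prism of a bad face $F$, we set $L_F=\max(1,\Lip U|_{W_F})$.

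Assume that $U$ is defined on $X_{k-1}$. We fix a bi-Lipschitz map $\Omega$ from $I^k$ onto the union of the base and the sides of the unit prism, which sends $\partial I^k$ identically to the boundary of the lid and sends $A_0(I^k)$ onto the base by $A_0^{-1}$. For $F\in\cS_k$, the map $p_F=U\circ\Omega$ is defined except in the subcubes of $A_0(I^k)$ that correspond to the bad children of $F$. In this way $\cS_k$ becomes a union of trees of maps, with
\begin{equation}\label{eqKappa}
\kappa_F\le C\Bigl(1+\sum_{G\in\partial^*F}L_G\Bigr).
\end{equation}

A filling $(g_F)$ with constants $K_F\ge1$ gives an extension of $U$ to $X_k$ with $L_F\le CK_F$. Indeed, after placing $g_F$ on the lid of every $F\in\cS_k$, the map $U$ is defined on $\partial W_F$. The homotopy from $p_F[g]$ to $g_F$ has the boundary values $U\circ\Omega'$, where $\Omega':\partial W_F\to\partial W_F$ is $\Omega$ on the base, is the identity on the lid, and collapses the sides on the boundary of the lid. This fixed map has degree one, so it is Lipschitz homotopic to the identity. We use the latter homotopy in a collar of $\partial W_F$ and the former in the rest of $W_F$.

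\step{Step 3. Faces of lower dimension.}
Let $1\le k\le n-1$. By \eqref{eqAge} and lemma~\ref{lemGrid}, the trees in $\cS_k$ have at most $H$ levels. Proposition~\ref{propPacking} gives an extension to $X_k$ with
\[
L_F\le CH^4\Bigl(\sum_{F'\in\cS_k,\ F'\preceq F}\kappa_{F'}^k\Bigr)^{1/k}.
\]
There are $2^{ik}$ descendants $F'$ that lie $i$ generations below $F$, and they satisfy $a(F')=a(F)+i(n-k)$. H\"older's inequality, applied within each generation, gives
\[
2^{a(F)}L_F^n\le CH^{5n}\sum_{F'\in\cS_k,\ F'\preceq F}2^{a(F')}\kappa_{F'}^n .
\]
Each $F'$ has at most $H$ ancestors. By \eqref{eqKappa}, \eqref{eqAge} and lemma~\ref{lemGrid},
\[
\sum_{F\in\cS_k}2^{a(F)}L_F^n\le CH^{5n+1}\Bigl(NH^{n+1}+\sum_{G\in\cS_{k-1}}2^{a(G)}L_G^n\Bigr).
\]
Since $L_G=1$ for bad vertices, we obtain by induction, for some $\beta_1=\beta_1(n)$,
\begin{equation}\label{eqWalls}
\sum_{F\in\cS_{n-1}}L_F^n\le CNH^{\beta_1}.
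\end{equation}

\step{Step 4. Cubes.}
If $Q\in\cS_n$ is regular, then $p_Q$ involves only values of $U$ on $Z$, and $\Lip p_Q\le C\varepsilon$. Hence, if $\varepsilon$ is small enough, every regular cube with exactly one bad child is a neck. By \eqref{eqIrregular} and the observation that follows it, at most $CN$ cubes are not necks. By \eqref{eqKappa} and \eqref{eqWalls}, the total mass \eqref{eqMass} satisfies $m\le CNH^{\beta_1}$. Proposition~\ref{propBalancing} extends $U$ to $X_n=\R^n\times(0,1]$ with
\[
L_Q\le Km_Q^{1/n},\qquad K=C\ln^{10}(2N).
\]

\step{Step 5. The singular point and the Euclidean estimates.}
We project $U$ back to $M$. We set $U=V$ on $\R^n\times[1,\infty)$ outside $W_*=Q_0\times[1,2]$, and we extend the values on $\partial W_*$ radially to $W_*$. The center $a$ of $W_*$ is the only singular point. We now regard $U$ as a map on the ball.

The region where $U=V$ contributes at most $CE(u)$ to $\weak{DU}^{n+1}$, by lemma~\ref{lemBad} and Chebyshev's inequality. On $W_*$ and on each prism, $T$ is a similarity up to a bounded distortion. Thus $\abs{DU(x)}\le CKm^{1/n}/\abs{x-T(a)}$ on $T(W_*)$, and this set contributes at most $CK^{n+1}m^{1+1/n}$.

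For $Q\in\cS_n$, let $\delta_Q$ be the diameter of $T(W_Q)$. On this set, $\abs{DU}\le CKm_Q^{1/n}/\delta_Q$. If $T(y_0,t_0)=0$, then
\[
1-\abs{T(y,t)}^2=\frac{4tt_0}{\abs{y-y_0}^2+(t+t_0)^2}.
\]
For any $y\in Q$, the diameter $\delta_Q$ is therefore comparable to $t_0\min(\ell_Q/R^2,1/\ell_Q)$, with $R=\abs{y-y_0}+t_0$. It follows that a given cube has a bounded number of ancestors $Q$ with $\delta_Q$ in a given dyadic interval. By \eqref{eqMass},
\[
\sum_{2^{i-1}<\delta_Q\le2^i}m_Q\le Cm\qquad\text{for every }i\in\Z .
\]
The set $\{\abs{DU}>\lambda\}$ can only meet $T(W_Q)$ in positive measure if $\delta_Q\le CKm_Q^{1/n}/\lambda$. In this case $\abs{T(W_Q)}\le C\delta_Q^{n+1}\le C\delta_QK^nm_Q/\lambda^n$. The total measure of these sets is at most
\[
\frac{CK^nm}{\lambda^n}\sum_{2^i\le CKm^{1/n}/\lambda}2^i\le\frac{CK^{n+1}m^{1+1/n}}{\lambda^{n+1}}.
\]
We have proved that
\begin{equation}\label{eqFinal}
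\weak{DU}^{n+1}\le C\bigl(E(u)+K^{n+1}m^{1+1/n}\bigr)\le C\bigl(E(u)+N^{1+1/n}\ln^\beta(2N)\bigr).
\end{equation}
In particular $DU$ is integrable. Since a point is removable, $U\in W^{1,1}(\B^{n+1};M)$. The conclusion follows from $N\le CE(u)$.
\end{proof}

\begin{remark}
Since $M$ is bounded, the proof of lemma~\ref{lemBad} also gives
\[
N\le C\iint_{\abs{u(y)-u(z)}\ge c}\frac{\dif y\dif z}{\abs{y-z}^{2n}} .
\]
As in \cite{BVS}, the nonlinear term in \eqref{eqFinal} is thus controlled by a gap potential.
\end{remark}

\section{Extension with one singular point}\label{secOne}

We shall twice use the following consequence of Fubini's theorem, in which $q=n+\frac12$.

\begin{lemma}[Slicing]\label{lemSlice}
Let $f:\R^n\to M$ be Lipschitz, and let $U$ be an extension of the map $u(y)=f(y_1,\dots,y_n)$ with $\weak{DU}<\infty$. Extend $U$ by $f(x_1,\dots,x_n)$ outside the ball. For $t$ in a subset of $(-\frac12,\frac12)$ of positive measure, the trace $g=U(\cdot,t)$ belongs to $W^{1,q}_{\mathrm{loc}}(\R^n;M)$, coincides with $f$ outside the disc $\Delta$ of radius $\sqrt{1-t^2}$, and satisfies $\norm{Dg}_{L^q(\Delta)}\le C\weak{DU}$.
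\end{lemma}

\begin{proof}
We have $\norm{DU}_{L^q(\B^{n+1})}\le C\weak{DU}$, and the extended map belongs to $W^{1,q}_{\mathrm{loc}}(\R^{n+1};M)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmOne}]
Assume (ii). Steps 2 and 3 of \S\ref{secMain} do not depend on the topology of the target. We perform them in $M$, and we obtain $\kappa_Q\le C(N)$ for $Q\in\cS_n$. Let $\hat g$ be the naive filling of $\cS_n$, and let $\Lambda_Q$ be the least Lipschitz constant of a map homotopic to $\hat g_Q$ relative to the boundary. Then
\begin{equation}\label{eqLambda}
\Lambda_Q\le C\max\bigl(\kappa_Q,\max\{\Lambda_{Q'}:Q'\text{ is a bad child of }Q\}\bigr).
\end{equation}

Let $Q_1,\dots,Q_s$ be regular cubes such that $Q_{i+1}$ is the only bad child of $Q_i$ for $1\le i\le s$. Let $V_i$ be the restriction of $V$ to the lid of $Q_i$, and let $d_i:\Sp^n\to M$ be obtained by gluing $\hat g_{Q_i}$ and $V_i$ along their boundary. Since $V$ is defined on $W_{Q_i}$, the map $V_i$ is homotopic to $p_{Q_i}[V_{i+1}]$ relative to the boundary. Cancelling the two copies of the annulus $p_{Q_i}$, we see that $d_i$ is freely homotopic to $d_{i+1}$, and hence to $d_{s+1}$. By (H4), its free class belongs to a finite set that depends only on an upper bound for $\Lambda_{Q_{s+1}}$. Free classes are orbits of $\pi_1(M)$ in $\pi_n(M)$. By (ii), $\hat g_{Q_i}$ is thus homotopic to $V_i+\alpha$, with $\alpha$ in a finite set that depends on the same bound. By \eqref{eqBubble}, $\Lambda_{Q_i}\le C(\Lambda_{Q_{s+1}})$, independently of $s$.

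At most $CN$ cubes lie outside such chains. Applying \eqref{eqLambda} to them, we get $\Lambda_Q\le C(N)$ for every $Q\in\cS_n$. By (H4), maps that achieve the $\Lambda_Q$ form a filling with constants $C(N)$. Step 5 of \S\ref{secMain}, with $K=C(N)$, gives (i).

Assume (i). We use the fact that the action of $\pi_1(M)$ costs no energy, as in \cite{VS20}. Let $\alpha\in\pi_n(M,*)$ and let $\eta:I\to M$ be a smooth loop based at $*$. Define $f:\R^n\to M$ as a rescaled copy of a fixed representative of $\alpha$ on $\B_\rho$, as $\eta(\ln(2\abs y)/\ln(2\rho))$ for $\rho\le\abs y\le\frac12$, and as $*$ elsewhere. It represents $[\eta]\cdot\alpha$. Since $n\ge2$, for small $\rho$ the integral $\int\abs{Df}^n$ is bounded independently of $\eta$. By \eqref{eqGN}, so is the energy of $u(y)=f(y_1,\dots,y_n)$.

Let $U$ be given by (i), and choose in lemma~\ref{lemSlice} a hyperplane that avoids the singular point. On one of the two parts into which it cuts the ball, $U$ is in $W^{1,n+1}$ and has a continuous trace. This trace is homotopic to a constant \cite{BD}, so $g$ also represents $[\eta]\cdot\alpha$. By the Morrey embedding, the maps $g$ obtained from all loops $\eta$ are equicontinuous, and they equal $*$ outside $\B^n$. They represent therefore finitely many elements of $\pi_n(M,*)$.
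\end{proof}

\section{Estimates without logarithm}\label{secNoLog}

When several singular points are allowed, steps 4 and 5 of \S\ref{secMain} can be replaced by the following lemma.

\begin{lemma}[Radial extensions]\label{lemRadial}
Let $\xi$ be admissible and let $U:X_{n-1}\to M$ be a locally Lipschitz extension of $V|_Z$. Assume that, for each $Q\in\cS_n$, the map $b_Q$ has a $C(1+\Lip b_Q)$-Lipschitz extension to $I^n$. Then $u$ has an extension such that
\[
\weak{DU}^{n+1}\le C\Bigl(E(u)+\sum_{F\in\cS_{n-1}}L_F^{n+1}\Bigr).
\]
\end{lemma}

\begin{proof}
On the lid of $Q\in\cS_n$, we set $U=V$ if this lid does not meet $B$ and the facets of $Q$ are good; otherwise we use the extension of $b_Q$. Then $U=V$ on the lid of $Q_0$ and on $\partial W_Q$ for every regular $Q$. We set $U=V$ in these prisms and on $\R^n\times[1,\infty)$. In each remaining prism we use the radial extension, which contributes at most $C\kappa_Q^{n+1}$ to $\weak{DU}^{n+1}$, as in step 5. We conclude by \eqref{eqIrregular}, \eqref{eqKappa} and lemma~\ref{lemBad}.
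\end{proof}

The maps $b_Q$ always have a continuous extension, given by the naive filling.

\begin{proof}[Proof of theorem~\ref{thmDichotomy} (i)]
We take the grid of lemma~\ref{lemGrid} and we follow step 2 of \S\ref{secMain} in $M$. Let $1\le k\le n-1$ and assume that $L_G\le C$ on $\cS_{k-1}$. For $F\in\cS_k$, by (H4), $b_F$ has a $C$-Lipschitz extension $f_F$. The naive filling $\hat g_F$ is homotopic, relative to the boundary, to some $g_F=f_F+\alpha$, which is $C$-Lipschitz because $\pi_k(M)$ is finite. By (H4) again, $(g_F)$ is a filling with bounded constants. By induction $L_F\le C$ on $\cS_{n-1}$. By (H4), lemma~\ref{lemRadial} applies, and $\#\cS_{n-1}\le CN\le CE(u)$.
\end{proof}

A compact simply connected manifold $M_1$ is \emph{scalable} if its real cohomology classes can be represented by Whitney flat forms through a homomorphism of differential graded algebras \cite{BM}. Simply connected compact symmetric spaces are scalable. We shall use two properties of scalable manifolds, valid for each $k\ge2$.
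\begin{enumerate}[(S1)]
\item Every null-homotopic $L$-Lipschitz map $\partial I^k\to M_1$ has a $C(1+L)$-Lipschitz extension to $I^k$ \cite[theorem A (iii)]{BM}.
\item There are elements $\alpha_i\in\pi_k(M_1)$ that form a basis of $\pi_k(M_1)\otimes\mathbb Q$, with coordinates $c_i$, and integers $w_i\ge k$, such that
\[
\abs{c_i(\alpha)}\le C\norm\alpha^{w_i}\quad\text{for }\alpha\in\pi_k(M_1),\qquad\norm{j\alpha_i}\le C\abs j^{1/w_i}\quad\text{for }j\in\Z .
\]
If $w_i=k$, then $c_i(\alpha)=\int\alpha^*\zeta_i$ for a smooth closed $k$-form $\zeta_i$.
\end{enumerate}
In (S2), the first inequality is Gromov's bound on rational homotopy invariants \cite{Gr78,Gr99}. The second expresses its sharpness; this is Gromov's distortion conjecture, proved for scalable spaces in \cite[theorem B (d)]{BM}. For spheres, the only coordinates are the degree, with $w_i=k$, and the Hopf invariant, with $w_i=k+1$. Since the $\alpha_i$ generate a subgroup of finite index,
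\begin{equation}\label{eqNorm}
\norm\alpha\le C\Bigl(1+\sum_i\abs{c_i(\alpha)}^{1/w_i}\Bigr).
\end{equation}

\begin{proof}[Proof of theorem~\ref{thmScalable}]
We lift $V|_Z$ to $\widetilde M=M_0\times M_1$ and we follow step 2 of \S\ref{secMain}, for a grid that will be chosen at the end. Geodesic cones in $M_0$ show that (S1) holds in $\widetilde M$. We have $\pi_k(\widetilde M)=\pi_k(M_1)$, and \eqref{eqBubble} holds if $\alpha$ is inserted in the second component only. For a face $F$ of dimension $k\in\{1,\dots,n-1\}$, we set
\[
\mu(F)=\bigl(\#\{F'\in\cS_k:F'\preceq F\}\bigr)^{1/k}.
\]

\step{Step 1. Extension to the faces.}
For $F\in\cS_1$, the path $\hat g_F$ has length at most $C\mu(F)$. We let $g_F$ be a shortest path with the same endpoints, and (S1) gives $L_F\le C\mu(F)$.

Let $2\le k\le n-1$. In this step, all sums run over bad faces. For $F\in\cS_k$, let $f_F$ be the extension of $b_F$ given by (S1). Let $\alpha_F$ be such that $p_F[f]$ is homotopic to $f_F+\alpha_F$ relative to the boundary; then $\norm{\alpha_F}\le C\kappa_F$. We set $\bar\alpha_F=\sum_{F'\preceq F}\alpha_{F'}$ and $g_F=f_F+\bar\alpha_F$. The maps $g_F$ and $p_F[g]$ are homotopic relative to the boundary, so that (S1) gives an extension with
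\begin{equation}\label{eqLF}
L_F\le C\Bigl(\kappa_F+\norm{\bar\alpha_F}+\sum_{F'\text{ child of }F}\norm{\bar\alpha_{F'}}\Bigr).
\end{equation}
If $w_i\ge k+1$, then $\abs{c_i(\bar\alpha_F)}^{1/w_i}\le C(\sum_{F'\preceq F}\kappa_{F'}^{k+1})^{1/(k+1)}$. If $w_i=k$, then
\[
c_i(\bar\alpha_F)=\sum_{F'\preceq F}\int p_{F'}^*\zeta_i-\int f_F^*\zeta_i .
\]
The good facets and good children of each $F'$ contribute a bounded amount. A bad facet of some $F'$ that is not contained in $\partial F$ is a facet of exactly two descendants of $F$. Both are bad, and the two contributions cancel. By \eqref{eqNorm}, we get
\begin{equation}\label{eqAlpha}
\norm{\bar\alpha_F}\le C\Bigl(\mu(F)+\Bigl(\sum_{F'\preceq F}\kappa_{F'}^{k+1}\Bigr)^{\frac1{k+1}}+\sum_{G\text{ facet of }F}\Bigl(\sum_{G'\preceq G}L_{G'}^k\Bigr)^{\frac1k}\Bigr).
\end{equation}

\step{Step 2. Averaging over the grids.}
We consider nonnegative Borel functions $f$ on the set of all cubes $y+2^{-j}P$, where $y\in\R^n$, $j\ge0$, and $P$ is a face of $I^n$ that contains $0$ and has dimension between $1$ and $n-1$. The function $\mu$ is one of them. We set
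\[
[f]^{n+1}=\int_{I^n}\sum_Ff(F)^{n+1}\dif\xi=\sum_{j,P}2^{jn}\int_{\R^n}f(y+2^{-j}P)^{n+1}\dif y .
\]
Let $\mathcal Af(F)$ be the sum of the values of $f$ at $F$, at its children and at its facets of positive dimension. For $F$ of dimension $k$, let $\mathcal Bf(F)=(\sum_{F'\preceq F}f(F')^{k+1})^{1/(k+1)}$. These operators are monotone and homogeneous, and they dominate the identity. By \eqref{eqKappa}, \eqref{eqLF}, \eqref{eqAlpha} and induction on $k$,
\begin{equation}\label{eqMajorant}
L_F\le C\,(\mathcal A\mathcal B)^{4n}\mu(F)\qquad\text{for }F\in\cS_{n-1}.
\end{equation}
By translation invariance, $[\mathcal Af]\le C[f]$. On the faces of dimension $k<n$, Minkowski's inequality gives
\[
[\mathcal Bf]^{k+1}\le\sum_{i\ge0}2^{ik}\,2^{-in\frac{k+1}{n+1}}[f]^{k+1}=\sum_{i\ge0}2^{-i\frac{n-k}{n+1}}[f]^{k+1}\le C[f]^{k+1}.
\]

\step{Step 3. Distribution of $\mu$.}
We fix $P$ of dimension $k$. Let $\rho(y)$ be the largest $2^j$ such that $y$ lies in a translate of $2^{-j}P$ whose shadow meets $B$, with $\rho(y)=0$ if there is none. As in lemma~\ref{lemGrid}, a ball of the covering with center at height $t$ contributes at most $C\sum_{2^jt\le C}2^{jn}2^{-jk}t^{n-k}\le C$ to $\int\rho^n$. Hence $\int\rho^n\le CN$. Let $\tilde\rho^k$ be the Hardy--Littlewood maximal function of $\rho^k$ in the directions of $P$. Since $k<n$, we have $\int\tilde\rho^n\le CN$. For $F=y+2^{-j}P$,
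\[
\mu(F)^k=\int_F\ \sum_{F'\in\cS_k,\ F'\preceq F}\ell_{F'}^{-k}\mathbf 1_{F'}\le2\int_F\rho^k\le C2^{-jk}\tilde\rho(y)^k .
\]
Therefore, for every $s>0$,
\[
\int_{I^n}\#\{F:\mu(F)>s\}\dif\xi\le\sum_{j,P}2^{jn}\bigl\lvert\{C\tilde\rho>2^js\}\bigr\rvert\le\frac{CN}{s^n}.
\]
We take $s_0=CN^{1/n}$ so large that $\mu\le s_0$ on all the faces of the grid, except for $\xi$ in a set of measure at most $1/10$. Integrating the last inequality, we get $[\min(\mu,s_0)]^{n+1}\le CNs_0$. By \eqref{eqMajorant} and the bounds on $\mathcal A$ and $\mathcal B$, there is an admissible $\xi$ such that $\sum_{F\in\cS_{n-1}}L_F^{n+1}\le CN^{1+1/n}$. We project on $M$ and conclude by (S1) and lemma~\ref{lemRadial}.
\end{proof}

\section{Lower bounds}\label{secLower}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of theorem~\ref{thmDichotomy} (ii)]
Let $k\le n-1$ be the least positive integer such that $\pi_k(M)$ is infinite, and let $\pi:\widetilde M\to M$ be the universal covering. For large $L$, we shall choose a $CL$-Lipschitz map $f_L:\B_2^{n+1}\to\widetilde M$ and let $u_L=\pi\circ f_L|_{\Sp^n}$. Since $\abs{u_L(y)-u_L(z)}\le C\min(1,L\abs{y-z})$, we have $E(u_L)\le CL^n$. It suffices thus to prove that every extension $U$ of $u_L$ satisfies $\weak{DU}\ge cL$.

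If this quantity is finite, then $U$, extended by $\pi\circ f_L$, belongs to $W^{1,n}(\B_2^{n+1};M)$. As $n\ge2$, it has a Sobolev lifting $\widetilde U$ with $\abs{D\widetilde U}=\abs{DU}$ \cite{BC}. Outside the unit ball $\widetilde U$ is continuous, so that after a deck transformation it coincides there with $f_L$.

If $k=1$, then $\widetilde M$ is not compact and contains a minimizing geodesic ray $f$. We take $f_L(x)=f(L(2+x_1))$. The function $\dist(\widetilde U,f(0))$ has the trace $L(2+x_1)$ on $\Sp^n$, and so $\int_{\B^{n+1}}\abs{DU}\ge L\abs{\B^{n+1}}$.

If $k\ge2$, then $\widetilde M$ is compact. By the rational Hurewicz theorem, there are a closed $k$-form $\zeta$ on $\widetilde M$ and a smooth $\Z^k$-periodic map $f:\R^k\to\widetilde M$ with $\int_{I^k}f^*\zeta=1$. We take $f_L(x)=f(Lx_1,\dots,Lx_k)$. Since $k+1\le n$, the form $\widetilde U^*\zeta-f_L^*\zeta$ is closed, and it has compact support. With $\vartheta=dx_{k+1}\wedge\dots\wedge dx_{n+1}$, we get as $L\to\infty$
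\[
C\int_{\B^{n+1}}\abs{DU}^k\ge\int_{\B^{n+1}}\widetilde U^*\zeta\wedge\vartheta=\int_{\B^{n+1}}f_L^*\zeta\wedge\vartheta=L^k\bigl(\abs{\B^{n+1}}+o(1)\bigr).
\]
In both cases, $cL\le\norm{DU}_{L^k(\B^{n+1})}\le C\weak{DU}$.
\end{proof}

\subsection{Necessity of the logarithm}
Let $n\ge6$ and write $n=n_1+n_2+n_3$ with $2\le n_j\le n/2$. Let $M$ be the connected sum of $K=2^{n+2}$ copies of $P=\Sp^{n_1}\times\Sp^{n_2}\times\Sp^{n_3}$, and let $\vol$ be a volume form on $M$ with integral $1$.

Berdnikov, Guth and Manin \cite{BGM} used Littlewood--Paley theory to bound the degree of $\Lambda$-Lipschitz maps into such manifolds by $C\Lambda^n(\ln\Lambda)^{-\alpha}$, for some $\alpha>0$. We need an exponent $\alpha>1$, and we need it for maps in $W^{1,q}$ with $q=n+\frac12$. The gain comes from the fact that $\vol$ is a triple product in cohomology.

\begin{proposition}[Estimate on the degree]\label{propDegree}
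Let $g\in W^{1,q}(\B^n_5;M)$ be such that $g^*\vol=0$ outside $\B^n_1$, and let $\Lambda\ge\max(4,\norm{Dg}_{L^q})$. Then
\[
\Bigl\lvert\int g^*\vol\Bigr\rvert\le C\Lambda^n(\ln\Lambda)^{-1-\frac1{8n}}.
\]
\end{proposition}

\begin{proof}
Let $\zeta_i^j$ be the pull-back of the normalized volume form of $\Sp^{n_j}$ by the map that collapses $M$ on its $i$-th summand. For a unit vector $\theta\in\R^K$, the forms $\zeta_\theta^j=\sum_i\theta_i\zeta_i^j$ satisfy
\begin{equation}\label{eqCubic}
\zeta_\theta^1\wedge\zeta_\theta^2\wedge\zeta_\theta^3=\Bigl(\sum_i\theta_i^3\Bigr)\vol+d\eta_\theta,\qquad\abs{\eta_\theta}\le C .
\end{equation}

\step{Step 1. The cubic form.}
Every subspace $W\subset\R^K$ with $\dim W>K/2$ contains a unit vector $\theta$ with $\sum_i\theta_i^3\ge c$. Indeed, suppose that this cubic form vanishes on $W$, and let $\theta^0\in W$ have maximal support. By polarization, $\theta\mapsto(\theta_i^0\theta_i)_i$ maps $W$ into $W^\perp$. It is injective, which contradicts $\dim W>K/2$. The uniform bound follows from the compactness of the Grassmannians.

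\step{Step 2. A pointwise estimate.}
In this step and the next, $g$ is any map in $W^{1,n}(\B_R;M)$ with $R\in\{3,5\}$, and $\mathcal E=\int\abs{Dg}^n$. We extend by zero the form $\sigma=g^*\vol$ and the vectors of forms $A^j=(g^*\zeta_i^j)_{1\le i\le K}$, so that $\prod_j\norm{A^j}_{L^{n/n_j}}\le C\mathcal E$. We set $\sigma_s=\phi_s*\sigma$ and
\[
A_s^j=\phi_s*A^j,\qquad\hat A_s^j(y)=-\int\phi(z)\,z\mathbin{\lrcorner}A^j(y-sz)\dif z,\qquad F_s^j=(A_s^j,\hat A_s^j).
\]
Since $A^j$ is closed in $\B_R$, Cartan's formula gives $\partial_sA_s^j=d\hat A_s^j$ in $\B_{R-s}$. For $0<t\le1$, we define
\begin{gather*}
\Gamma_s^j=\abs{\hat A_s^j}+s\abs{\nabla F_s^j}+s\abs{\partial_sF_s^j},\\
e_{t,r}^j(y)=\abs{F_{tr}^j(y)-F_r^j(y)}+\sup_{\B_r(y)}\Gamma_r^j,\qquad\Xi_t(x,r)=\fint_{\B_r(x)}e_{t,r}^1e_{t,r}^2e_{t,r}^3 .
\end{gather*}

Let $x\in\B_{R-2}$ and $r\le1$. The conditions $\theta\cdot A_r^j(x)=0$ for $j=1,2,3$ amount to at most $3\cdot2^{n-1}<K/2$ linear equations. By step 1, they have a unit solution with $\sum_i\theta_i^3\ge c$. The forms $a_s^j=\theta\cdot A_s^j$ and $\hat a_s^j=\theta\cdot\hat A_s^j$ then satisfy $\abs{a_{tr}^j}+\abs{\hat a_{tr}^j}\le Ce_{t,r}^j$ on $\B_r(x)$. Let
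\[
J(s)=\int\phi_r(x-\cdot)\,a_s^1\wedge a_s^2\wedge a_s^3 .
\]
We have $\abs{J(r)}\le C\Xi_1(x,r)$. Since $da_s^j=0$ and $\partial_sa_s^j=d\hat a_s^j$, an integration by parts gives $\abs{J'(tr)}\le C\Xi_t(x,r)/r$. Computing $J(0^+)$ by \eqref{eqCubic}, we obtain
\begin{equation}\label{eqPointwise}
\abs{\sigma_r(x)}\le C\Bigl(\Xi_1(x,r)+\int_0^1\Xi_t(x,r)\dif t+\frac1r\fint_{\B_r(x)}\abs{Dg}^{n-1}\Bigr).
\end{equation}

\step{Step 3. Square functions.}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. If $\psi\in C_c^\infty(\R^n)$ has integral zero, $2\le p<\infty$ and $b\ge1$, then
\begin{equation}\label{eqLP}
\Bigl\lVert\Bigl(\int_0^\infty\sup_{\B_{bs}(\cdot)}\abs{\psi_s*f}^2\frac{\dif s}s\Bigr)^{1/2}\Bigr\rVert_{L^p}\le C(\psi,p)\,b^{n/2}\norm f_{L^p}.
\end{equation}
Indeed, by the Sobolev embedding, the supremum is bounded by a multiple of
\[
b^n\sum_{\abs\alpha\le n}\fint_{\B_{2bs}(\cdot)}\abs{(\partial^\alpha\psi)_s*f}^2 .
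\]
Integrating against $w\in L^{(p/2)'}$ and bounding the averages of $w$ by $\mathcal Mw$, we are reduced to the classical Littlewood--Paley inequality \cite{St}.

Each term of $\Gamma_s^j$ is the norm of the convolution of $A^j$ with such a kernel, because $\phi$ is even. Moreover $\abs{F_{tr}^j-F_r^j}\le\int_t^1\Gamma_{\tau r}^j\dif\tau/\tau$. By \eqref{eqLP} and Minkowski's inequality, in the space $L^{n/n_j}(\R^n;L^2(\mathrm dr/r))$, the norm of $e_{t,r}^j$ is at most $C\ln(2/t)\norm{A^j}_{L^{n/n_j}}$, and the norm of $\sup_{\delta\le t\le1}\sup_{\B_r(\cdot)}e_{t,r}^j$ is at most $C\delta^{-n/2}\norm{A^j}_{L^{n/n_j}}$ for $0<\delta\le1$. We also have $e_{t,r}^3\le C\mathcal M\abs{A^3}$. H\"older's inequality gives
\begin{gather}
\int_{\R^n}\int_0^\infty\Xi_t\,\frac{\dif r}r\dif x\le C\ln^2(2/t)\,\mathcal E,\label{eqQuadratic}\\
\int_{\R^n}\Bigl(\int_0^\infty\sup_{\delta\le t\le1}\Xi_t^{2/3}\,\frac{\dif r}r\Bigr)^{3/2}\dif x\le C\delta^{-3n/2}\,\mathcal E .\label{eqCubicSquare}
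\end{gather}

\step{Step 4. Gaining one logarithm.}
Let $R=3$ and $\Lambda'\ge2$. We have $\abs{\int\phi\,\sigma}\le\int\phi\abs{\sigma_r}+Cr\mathcal E$. We integrate this with respect to $\mathrm dr/r$ over $[1/\Lambda',1]$ and use \eqref{eqPointwise} and \eqref{eqQuadratic}:
\[
\ln\Lambda'\,\Bigl\lvert\int\phi\,\sigma\Bigr\rvert\le C\int_{\B_3}\bigl(\abs{Dg}^n+\Lambda'\abs{Dg}^{n-1}\bigr)\le C\int_{\B_3}\bigl(\abs{Dg}^n+\Lambda'^{\,n}\bigr).
\]
We now return to the map $g$ of the statement, and we apply this inequality to $y\mapsto g(x+ry)$ with $\Lambda'=r\Lambda$. For $x\in\B_2$ and $\Lambda^{-1/2}\le r\le1$, we get
\begin{equation}\label{eqFirstPass}
\abs{\sigma_r(x)}\le\frac{C\Phi(x)}{\ln\Lambda},\qquad\text{where }\Phi=\mathcal M(\abs{Dg}^n)+\Lambda^n .
\end{equation}
Since $q>n$, we have $\int_{\B_2}\Phi\le C\Lambda^n$.

\step{Step 5. Gaining more than one logarithm.}
By \eqref{eqPointwise} with $R=5$, by \eqref{eqFirstPass}, and by the inequality $\min(a,b)\le a^{1/3}b^{2/3}$,
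\[
\abs{\sigma_r(x)}\le C\Bigl(\int_0^\delta\Xi_t\dif t+\frac1r\fint_{\B_r(x)}\abs{Dg}^{n-1}+\Bigl(\frac{\Phi(x)}{\ln\Lambda}\Bigr)^{1/3}\sup_{\delta\le t\le1}\Xi_t^{2/3}\Bigr).
\]
We have $\int\sigma=\int_{\B_2}\sigma_r$ for $r\le1$. Integrating over $x\in\B_2$ and $r\in[\Lambda^{-1/2},1]$, we deduce from \eqref{eqQuadratic}, \eqref{eqCubicSquare} and H\"older's inequality that
\[
\ln\Lambda\,\Bigl\lvert\int\sigma\Bigr\rvert\le C\Lambda^n\bigl(\delta^{1/2}+\Lambda^{-1/2}+\delta^{-n}(\ln\Lambda)^{-1/3}\bigr).
\]
The conclusion follows with $\delta=(\ln\Lambda)^{-1/(4n)}$.
\end{proof}

For the conformal energy, a single logarithm is enough. We see this on a variant of the self-similar maps of \cite{BGM}.

\begin{lemma}[Self-similar maps]\label{lemSelfSimilar}
For every integer $i\ge0$, there is a Lipschitz map $v_i:I^n\to M$ such that
\[
\Lip v_i|_{\partial I^n}\le C2^i,\qquad\int_{I^n}v_i^*\vol=2^{in},\qquad\int_{I^n}\abs{Dv_i}^n\le C(i+1)2^{in}.
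\]
\end{lemma}

\begin{proof}
Let $Y$ be the wedge of $K$ copies of the $(n-1)$-skeleton of the torus $\R^n/\Z^n$. Let $\varphi_l:\partial I^n\to Y$ be the quotient map onto the $l$-th copy, and let $\varphi$ be a Lipschitz representative of $\varphi_1+\dots+\varphi_K$. The product of the maps $\R^{n_j}/\Z^{n_j}\to\Sp^{n_j}$ that collapse the $(n_j-1)$-skeleta sends the top cell of the torus onto the top cell of $P$. It is constant on the $1$-skeleton, since $n_j\ge2$. Up to homotopy, $M$ is obtained from the wedge of the $(n-1)$-skeleta of its summands by attaching one $n$-cell along the sum of their attaching maps. Hence there are a Lipschitz map $\Pi:Y\to M$, constant on the $1$-skeleton, and a Lipschitz extension $v_0$ of $\Pi\circ\varphi$ with $\int v_0^*\vol=1$.

Let $\varrho:Y\to Y$ be the multiplication by $2$, and let $X$ be the simply connected complex of dimension $n-1$ obtained from $Y$ by attaching a cone on the $1$-skeleton. The map $\Pi\circ\varrho^i$ extends by a constant to a $C2^i$-Lipschitz map $\Pi_i:X\to M$. Cutting $[0,2]^n$ into unit cubes, we see that $[\varrho\circ\varphi_l]=2^n[\varphi_l]$ in $\pi_{n-1}(X)$, and thus $[\varrho\circ\varphi]=2^n[\varphi]$. There is therefore a Lipschitz map $\psi$ into $X$, defined on the frame of a pattern of $2^n$ disjoint interior cubes, that equals $\varrho\circ\varphi$ on $\partial I^n$ and $\varphi$ on the boundary of each hole.

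We define $v_{i+1}$ as $\Pi_i\circ\psi$ on the frame and as a rescaled copy of $v_i$ on each hole. By induction, $v_i=\Pi_i\circ\varphi$ on $\partial I^n$, so that these pieces match. Since $\dim X<n$, the frame does not contribute to $\int v_{i+1}^*\vol$. By scale invariance, $\int\abs{Dv_{i+1}}^n\le2^n\int\abs{Dv_i}^n+C2^{in}$. The three properties follow.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmLog}]
We rescale $v_i$ to a fixed cube centered at $0$ and contained in $\B_{1/2}^n$, and we extend it radially to a map $f:\R^n\to M$. Outside this cube, $f$ is $C2^i$-Lipschitz and $f^*\vol=0$. By \eqref{eqGN}, the map $u_i(y)=f(y_1,\dots,y_n)$ satisfies $E(u_i)\le Ci2^{in}$ for $i\ge1$.

Let $U$ be an extension of $u_i$ with $\weak{DU}<\infty$, and let $g$ be given by lemma~\ref{lemSlice}. Gluing $g|_\Delta$ and $f|_\Delta$ along their boundary, we get a map from $\Sp^n$ to $M$. Its degree is zero, since the class of $\vol$ is a product of classes of lower degree. Hence $\int g^*\vol=2^{in}$. Proposition~\ref{propDegree}, with $\Lambda=C(2^i+\weak{DU})$, gives $\Lambda^n\ge c\,2^{in}i^{1+1/(8n)}$. For large $i$, this means that
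\[
\weak{DU}^n\ge c\,i2^{in}\,i^{1/(8n)}.
\]
Given a large $t$, we take the largest $i$ such that $Ci2^{in}\le t$, and we obtain $\gamma_{n,M}(t)\ge c\,\bigl(t(\ln t)^{1/(8n)}\bigr)^{1+1/n}$.
\end{proof}

\end{document}
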